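\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\Ot}{\widetilde{O}}

\title{Planar Graphs and Geodesic Spanners for Weighted Terrains\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points on a polyhedral terrain with $m$ triangles, whose faces may have different travel costs. We show how to compute a planar graph that represents all geodesic distances between the points up to a factor $1+\eps$. The algorithm is deterministic and assumes nothing about the shapes of the triangles. It takes $(m+n)\cdot(\eps^{-1}\log((m+n)\Phi W))^{O(1)}$ time, where $\Phi$ compares the longest edge to the closest pair of points and $W$ is the ratio of the extreme costs. It follows that a geodesic $(2+\eps)$-spanner with $O(n\log n)$ edges can be built in near-linear time, which answers a question of Abam, de~Berg and Rezaei Seraji. We also get near-linear $(1+\eps)$-approximations for distance oracles, travelling salesman tours and, with unit costs, the geodesic diameter.
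\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
Distances in a planar graph can be approximated very efficiently: spanners, distance oracles and short tours all have near-linear algorithms. A terrain is also a planar object, and one would like to use these algorithms on it. To do so one must first replace the terrain by a small planar graph with almost the same distances.

In this paper a \emph{surface} $\T$ is a connected 2-manifold, possibly with boundary, that consists of $m$ flat triangles in $\mathbb{R}^3$ and is homeomorphic to a subset of the sphere. Examples are polyhedral terrains, polyhedra of genus zero and polygons with holes. Each face $f$ has a weight $w(f)\in[1,W]$, and each edge $e$ has the smallest weight $w(e)$ of its faces. A segment in a face, or along an edge, \emph{costs} its length times the corresponding weight. The \emph{geodesic distance} $\dist(p,q)$ is the infimum of the costs of the paths from $p$ to~$q$. A \emph{$t$-spanner} for a set $S\subset\T$ of $n$ points is a graph on $S$, with edge lengths given by $\dist$, whose distances exceed $\dist$ by a factor of at most~$t$.

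The difficulty comes from thin triangles. A path can cross $\Omega(m)$ of them within a short distance. If every crossing is moved to a nearby Steiner point then the errors add up, unless every edge receives polynomially many Steiner points.

\paragraph{Previous work.}
Abam, de~Berg and Rezaei Seraji~\cite{abs} proved that $n$ points on an unweighted terrain have a $(2+\eps)$-spanner with $O(n\log n)$ edges, and they left its efficient computation open. De~Berg, van~Kreveld and Staals~\cite{bks} repaired a step in the proof and treated polygons with holes algorithmically. Bhore et al.~\cite{bkk} lowered the size to $O(n)$. They pass to a planar graph by overlaying the geodesics between the points, so their route needs all these geodesics first.

Even one geodesic is expensive to find. Without weights the established bounds are $O(m^2\log m)$ \cite{mmp} and $O(m^2)$ \cite{ch}. Kapoor~\cite{kapoor} announced an $O(m\log^2m)$ algorithm, but later work continues to use the quadratic bound. Varadarajan and Agarwal~\cite{va} achieve subquadratic time with approximation factor $7+\eps$. Near-linear bounds are known for a single source on a convex polyhedron~\cite{ss}, and for approximate distance oracles in a polygon with holes~\cite{thorup07}.

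With weights, the $(1+\eps)$-approximation of Mitchell and Papadimitriou~\cite{mp} takes $O(m^8)$ time, times a factor logarithmic in the numerical parameters. The method of Aleksandrov, Maheshwari and Sack~\cite{ams} is near-linear in $m$, but it has a factor that grows polynomially as the angles of the triangles shrink. The known distance oracles~\cite{adg,ds} inherit this factor. For planar subdivisions, Cheng, Jin and Vigneron~\cite{cjv} obtain a bound that is near-linear if few angles are small and quartic in the worst case.

\paragraph{Our results.}
Let $L$ be the length of the longest edge of $\T$, and let $\Phi:=1+L/\min_{p\neq q\in S}|pq|$. We call a bound \emph{near-linear} if it has the form
\[
(m+n)\cdot\bigl(\eps^{-1}\log((m+n)\Phi W)\bigr)^{O(1)} .
\]
If $\eps$ is fixed and the coordinates and weights are integers of polynomial magnitude, this is $m+n$ times a polylogarithmic factor.

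We prove that a planar graph approximating all distances in $S$ within a factor $1+\eps$ can be computed in near-linear time. Known algorithms for planar graphs then give a $(2+\eps)$-spanner, a distance oracle and a travelling salesman tour, all in near-linear time. For unit weights we approximate the diameter of the whole surface in $m(\eps^{-1}\log m)^{O(1)}$ time, with no dependence on~$\Phi$. Subquadratic approximation of the diameter was asked for in~\cite{bko} for polygons with holes, and in~\cite[Question~2]{diam} for a class of surfaces that is wider than ours. To our knowledge, none of these problems had a subquadratic algorithm on arbitrary terrains, even without weights and with $\Phi$ polynomial.

The algorithm cuts the thin triangles into rectangles and stacks these across the edges of $\T$, in polylogarithmically many rounds and starting with the most expensive edges. At the moment an edge is used it is the cheapest line in its stack. This lets us discard most of the edge and keep only a few Steiner points on the rest.

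Several ingredients are borrowed. Geometrically graded Steiner points are standard in weighted regions~\cite{ams}. Bundling parallel strips goes back to the street complexes of Erickson and Nayyeri~\cite{en}; see also Dubois~\cite{dubois} on simplifying intrinsic triangulations. Rounds of independent sets are from Kirkpatrick~\cite{kirk}, and Lemma~\ref{le:convex} is a simple relative of the planar Steiner spanners of Arikati et al.~\cite{arikati}. We use a real RAM with square roots and assume $\eps\le 1/10$.

\section{Planar graphs for points on a layered rectangle}

We start with two special cases, from which the final graph will be assembled. In this section $\Delta$ bounds the diameter of the region, $\eta\in(0,\Delta]$ is an additive tolerance, and $\lambda:=\eps^{-1}\log(2\Delta/\eta)$.

\begin{lemma}\label{le:convex}
Let $P$ be a set of $h\ge1$ points on the boundary of a convex polygon $Q$ with at most five sides. There is a plane straight-line graph in $Q$, of size $h\lambda^{O(1)}$ and containing $\partial Q$, in which any $p,q\in P$ are joined by a path of length at most $(1+8\eps)|pq|+4\eta$. It can be computed in time proportional to its size bound, up to a logarithmic factor.
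\end{lemma}
\begin{proof}
Consider the scales $s=\eta,2\eta,4\eta,\ldots$, up to the first one that is at least $\Delta$. On each side of $Q$ mark the multiples of $\eps s$, measured from one endpoint. For $p\in P$ let $p_s$ be the last mark not beyond $p$ on its side. Insert the chord $p_sq_s$ whenever $|p_sq_s|\le 2s$. Our graph is the arrangement of $\partial Q$ and the chords of all scales, with the points of $P$ as additional vertices.

Given $p,q$, take the smallest scale $s\ge|pq|$. The path $p,p_s,q_s,q$ is present and has length at most $|pq|+4\eps s$, which gives the distance bound.

A disk of radius $O(s)$ contains $O(1/\eps)$ marks of scale $s$. So there are $O(h/\eps)$ chords of scale $s$, and a chord of scale at most $s$ meets only $O(1/\eps^2)$ of them. This bounds the size. The chords are found by searching in sorted lists, and the arrangement by a plane sweep.
\end{proof}

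A \emph{layered rectangle} is an axis-parallel rectangle divided into \emph{layers} by horizontal \emph{lines}; the top and bottom sides also count as lines. Each layer and each line has a positive weight, and the weight of a line is at most that of each layer it bounds. Costs are defined as on~$\T$.

Let $p$ and $q$ be points on lines. A path from $p$ to $q$ is \emph{normal with base $\ell$} if it is $x$-monotone and has the following form. It crosses each layer between $p$ and the line $\ell$ by one segment, runs along $\ell$, and then crosses each layer between $\ell$ and $q$ by one segment.

\begin{lemma}\label{le:normal}
Let $\pi$ be a polygonal path from $p$ to $q$, and let $\ell$ be any line of minimum weight among those that $\pi$ meets. Then some normal path with base $\ell$ costs no more than~$\pi$.
\end{lemma}
\begin{proof}
Straighten $\pi$ within the layers, so that it consists of crossings of layers and runs along lines. Every segment has weight at least $w(\ell)$. Fix a moment at which $\pi$ is on $\ell$. Select an earlier crossing of each layer between $p$ and $\ell$, and a later crossing of each layer between $\ell$ and~$q$.

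Let $\xi_1,\xi_2,\ldots$ be the horizontal extents of the selected crossings, and let $\xi_0$ be the total horizontal extent of all other segments. These numbers sum to at least $|x(p)-x(q)|$. Decrease them until equality holds. The normal path with a run of length $\xi_0$ and crossings of extents $\xi_1,\xi_2,\ldots$ costs no more than $\pi$. It stays in the rectangle because it is monotone.
\end{proof}

Call a set of consecutive layers a \emph{group} if each of its two bounding lines has weight at most every weight between them. To \emph{compress} a group, replace it by one layer for each distinct layer weight, with the same total height for that weight. Each new line gets the smaller weight of its two layers.

\begin{lemma}\label{le:compress}
Compressing a group preserves the distances between points on the lines that are not inside it.
\end{lemma}
\begin{proof}
A path that meets a line inside the group also meets a bounding line, which is at least as cheap. So in both rectangles it suffices to consider normal paths whose base is not inside the group. Each half of such a path crosses the whole group or none of it. For a given horizontal extent, the cheapest way to cross the group does not depend on the order of its layers. By the triangle inequality it is also unchanged when layers of equal weight are united.
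\end{proof}

\begin{theorem}\label{th:layered}
Consider a layered rectangle with $k$ layers and weights $O(W)$, and $h\ge 1$ points on its boundary, each lying on a line. One can compute a plane graph in the rectangle, of size $h(k\lambda)^{O(1)}$ and with edges weighted by their costs, in which any two of the points at distance $D$ are joined by a path of cost $(1+O(\eps))D+O(kW\eta)$. The time exceeds the size bound by a logarithmic factor.
\end{theorem}
\begin{proof}
Let $\Omega$ consist of $0$ and the numbers $\eta(1+\eps/k)^i\le\Delta$ with $i\ge0$. On every line, mark the points with $x$-coordinate $x(p)\pm o$, for all given points $p$ and all $o\in\Omega$. Apply Lemma~\ref{le:convex} to each layer and its marked points, and take the union of the graphs.

Consider a normal path of cost $C$ from $p$ to $q$, as produced by Lemma~\ref{le:normal}. Let $\ell$ be its base and put $X:=|x(p)-x(q)|$. Then $w(\ell)X\le C$. Go through the crossings from $p$ to $\ell$ in order, keeping the current horizontal offset $o$ from $p$ in~$\Omega$. Replace the extent $\xi$ of the next crossing by the largest $\xi'\in[0,\xi]$ with $o+\xi'\in\Omega$. The crossing does not become more expensive, and $\xi-\xi'\le(\eps/k)X+\eta$.

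Do the same backwards from $q$, and add all lost extent to the run along $\ell$. This costs at most $2\eps C+O(kW\eta)$. Every crossing now joins two marked points, so we can replace it by a path from Lemma~\ref{le:convex}. The run along $\ell$ is already in the graph.
\end{proof}

\section{Planar graphs and spanners for points on a weighted terrain}

Our main result is the following theorem.

\begin{theorem}\label{th:main}
Let $\T$ be a surface with $m$ triangles, weights in $[1,W]$ and edges of length at most $L$. Let $0<\alpha\le L$ and $\Lambda:=\eps^{-1}\log(2mWL/\alpha)$. In $m\Lambda^{O(1)}$ time one can compute an edge-weighted planar graph $G$, containing the vertices of $\T$, such that all vertices $p,q$ of $\T$ satisfy
\[
\dist(p,q)\;\le\;\dist_G(p,q)\;\le\;(1+\eps)\,\dist(p,q)+\alpha .
\]
\end{theorem}

It suffices to obtain the factor $1+O(\eps)$. We scale so that $\alpha=1$, and write $\Ot(m)$ for $m\Lambda^{O(1)}$. Put $\eta:=(2mWL/\eps)^{-c}$ for a large constant $c$, so that $\log(L/\eta)=O(\Lambda)$. We round the weights up to powers of $1+\eps$, which leaves $O(\Lambda)$ distinct weights, and from now on $\dist$ refers to the rounded weights.

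\paragraph{Planks.}
Consider a face $f$. A corner of $f$ is \emph{sharp} if its angle $\theta$ is acute and $\tan\theta\le\eps$. Cut off each sharp corner by the nearer tangent to the incircle that is perpendicular to the bisector of the corner. What remains is the \emph{hub} of $f$. It is circumscribed about the incircle, it has at most five sides, and its angles are at least $\eps/2$. It has the following property.
\begin{itemize}
\item[(H)] If $x$ lies on a side of a hub, at distance $u$ from the nearer endpoint, then every segment from $x$ to another side has length $\Omega(\eps u)$.
\end{itemize}
Indeed, such a segment must reach one of the two other sides of the triangle spanned by the side of $x$ and the incenter. The base angles of this triangle lie between $\eps/4$ and $\pi/2$.

The part cut off at a sharp corner $v$ is an isosceles triangle, say with legs of length $r_0$. Cut it parallel to its base at the distances $r_0(1+\eps)^{-i}$ from $v$, measured along the legs, until the piece containing $v$ has legs of length at most $\eta$. That piece is a \emph{tip}, and the other pieces are $\Lambda^{O(1)}$ trapezoids. Hubs and tips are called \emph{polygons}, and all cuts made so far are called \emph{seams}.

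Let $a,b$ be the unit vectors along the legs. A trapezoid consists of the points $v+\rho\,((1-y)a+yb)$ with $r\le\rho\le(1+\eps)r$ and $0\le y\le1$. We give such a point the coordinates $(\rho,\;y\,r|b-a|)$. This turns the trapezoid into a rectangle, called a \emph{plank}, whose height is at most its width $\eps r$. The horizontal sides of a plank lie on edges of $\T$ and keep their lengths.

The two coordinate directions correspond to vectors on $\T$ with lengths in $[\cos(\theta/2),1]$ and in $[1,1+\eps]$. Their angle is within $\theta/2$ of $\pi/2$. Hence the length of a curve on $\T$ is between $1-\eps$ and $(1+\eps)^2$ times its length in the plank. We give the plank the weight $(1+\eps)^2w(f)$.

From now on, costs inside a plank are measured with these coordinates and this weight. Polygons and edges keep their costs. A segment on a seam may be measured in either adjacent piece, and the two results differ by a factor $1+O(\eps)$. A path in a plank still costs at least $w(f)$ times its length on $\T$, and the resulting distance $\dist'$ satisfies
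\begin{equation}\label{eq:model}
\dist\;\le\;\dist'\;\le\;(1+O(\eps))\,\dist .
\end{equation}

\paragraph{Columns.}
A \emph{slice} of a rectangle is a subrectangle of full height. A \emph{column} is a layered rectangle obtained by stacking equally wide slices of planks that are adjacent on $\T$. Its lines are parts of edges of $\T$ and have the weights of these edges. Its top and bottom are its \emph{rims}, and its vertical sides are its \emph{flanks}. The \emph{thickness} $T(C)$ of a column $C$ is the cost of a vertical segment between its rims. We treat a column as an abstract rectangle: its interior is embedded in $\T$, but its boundary may touch itself.

We now \emph{glue} the edges of $\T$, while maintaining a set of \emph{current} columns with disjoint interiors. Initially these are the planks. Each of the two sides of an unglued edge is partitioned into intervals, and each interval is a rim of a current column or a side of a polygon. (The outer side of a boundary edge is a single interval.) The endpoints of these intervals are the \emph{breakpoints} of that side. An edge $e$ is glued as follows.
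\begin{enumerate}
\item Overlay the partitions of the two sides. The resulting intervals are the \emph{contacts} of $e$. A current column with both rims on $e$ is \emph{looped} at~$e$.
\item If a contact $J$ has a non-looped column on each side, stack the slices of these two columns over $J$. The result is the \emph{merged column} $M(J)$ with \emph{middle line} $J$, and it becomes current.
\item Every other contact $J$ is \emph{terminal}. If it has a non-looped column on one side, then the slice of that column over $J$ becomes current.
\item The old columns with a rim on $e$ stop being current. Refine the partitions of the unglued edges that contain their other rims.
\end{enumerate}
The edges are glued in \emph{rounds}. Let $E$ be the set of unglued edges of maximum weight, and call two distinct edges of $E$ adjacent if some current column has a rim on each. This graph is planar, because the current columns have disjoint interiors that avoid all unglued edges. We greedily find an independent set of size at least $|E|/6$, and one round glues these edges.

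\begin{lemma}\label{le:rounds}
\begin{itemize}
\item[(i)] There are $R=\Lambda^{O(1)}$ rounds and $\Ot(m)$ contacts, and the process takes $\Ot(m)$ time.
\item[(ii)] The merged columns created in a round, together with the columns looped at the edges of that round, have disjoint interiors.
\item[(iii)] Let $C$ be a column looped at $e$, or let $C=M(J)$ with $J\subseteq e$. Then all inner lines of $C$, and all faces containing its layers, have weight at least $w(e)$.
\end{itemize}
\end{lemma}
\begin{proof}
Each of the $O(\Lambda)$ weights needs $O(\log m)$ rounds. Initially there are $\Ot(m)$ breakpoints. A new breakpoint arises only when a breakpoint on one side of $e$ cuts the column on the other side, and it then appears on the far rim of that column. So each breakpoint of $e$ creates at most one new one, and the number of breakpoints on unglued edges never grows. Hence a round has $\Ot(m)$ contacts and takes $\Ot(m)$ time. This proves~(i).

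Part~(ii) holds because no current column has rims on two different edges of the round. For~(iii), the inner lines of $C$ lie on $e$ or on edges glued earlier, so they have weight at least $w(e)$. Every layer is bounded by an inner line or by $e$, and a face is at least as heavy as its edges.
\end{proof}

Planks and merged columns are called \emph{basic}. Every current column is a slice of a basic column. Thus a merged column consists of slices of two basic columns, its \emph{children}. A basic column may have many \emph{parents}, which use slices of it with disjoint interiors.

The layers of a basic column are the leaves of a binary tree of depth at most $R$, whose internal nodes correspond to its inner lines. With each basic column we store its children and their orientations, the positions of its rims, its thickness, and its total height for each weight. A column has at most $2^R$ layers, so the logarithms of its height and thickness, relative to $\eta$, are at most $\Lambda^{O(1)}$.

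\paragraph{Cells and ports.}
The \emph{margin} of a merged column $M=M(J)$ with $J\subseteq e$ is
\[
\mu(M):=T(M)/w(e).
\]
The \emph{core} of $M$ is the slice left after removing a slice of width $\mu(M)$ at each flank. It is empty if $|J|\le2\mu(M)$. The flanks of a non-empty core are the \emph{walls} of $M$. A plank has margin zero and is its own core.

A parent is thicker than its child, and if the child is merged then the parent's middle line is no heavier than the child's. So the parent has a strictly larger margin. This gives the following nesting property.
\begin{itemize}
\item[(N)] The non-empty cores of the parents of a basic column $C$ meet $C$ in pairwise disjoint slices. These lie in the core of $C$ and do not touch its flanks.
\end{itemize}
Remove these slices from the core of $C$. The closures of the remaining slices are the \emph{boxes} of~$C$. Boxes and polygons are the \emph{cells}, and the union of their boundaries is the \emph{skeleton}.

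\begin{lemma}\label{le:cells}
There are $\Ot(m)$ cells, and they tile $\T$. The skeleton consists of the seams, the walls, the terminal contacts, and the parts of middle lines outside the cores of their columns. Each flank of a box lies on a single seam or wall.
\end{lemma}
\begin{proof}
A basic column has at most one box more than it has parents, which gives the count. The basic columns containing a generic point of a plank form a chain of successive parents. By~(N), those whose core contains the point form an initial part of this chain. So the point lies in exactly one box, which belongs to the last column of that part.

The claim about flanks follows from the definition of a box. Now consider a generic point of a contact $J$. If $J$ is terminal, then no column contains the point in its interior. Otherwise $J$ is the middle line of $M(J)$. If the point is in the core of $M(J)$, then it is interior to a box of $M(J)$ or of an ancestor. If it is not, then by~(N) it is in the core of no ancestor, and so it is interior to no box.
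\end{proof}

Let $\delta:=\eps^2/R$. The \emph{graded points} of a segment are its endpoints and the points at distance $\eta(1+\delta)^i$, $i\ge0$, from either endpoint. On seams and contacts, distance means length. On a wall it means cost.

The \emph{ports} are the graded points of all seams, walls and contacts, except those of a middle line that are interior to the core of its column. We also make a port wherever a wall meets the middle line of its own column. There are $\Ot(m)$ ports, and they include the vertices of $\T$ and the corners of the cells. Each flank of a box carries $\Lambda^{O(1)}$ ports. By sorting along the edges of $\T$, we can list the ports around all cells in $\Ot(m)$ time.

The ports divide the skeleton into open \emph{arcs}. For a point $x$ on an arc, let $u(x)$ be its distance to the nearer endpoint of the seam, wall or contact containing the arc. By the grading,
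\begin{equation}\label{eq:near}
\mbox{the arc of $x$ ends in a port within distance $\delta\,u(x)+\eta$ of $x$.}
\end{equation}

A \emph{link} is a path between two ports that is of one of three kinds: a segment in a polygon, at the weight of its face; an arc on an edge of $\T$; or a path in a box, which may use the rims of the box at their own weights.

\begin{lemma}\label{le:snap}
Any two vertices $p,q$ of $\T$ are joined by a sequence of $\Ot(m)$ links of total cost at most $(1+O(\eps))\,\dist'(p,q)+\Ot(m)\,W\eta$.
\end{lemma}
\begin{proof}
\emph{Choosing a path.} Cut the planks along all walls. Consider paths made of segments, each lying in one of the resulting rectangles, in a polygon, or along one edge of $\T$. Fix $Z$ so large that some such path from $p$ to $q$ with at most $Z$ segments costs at most $\dist'(p,q)+\eta$. By compactness there is a cheapest path $\gamma$ with at most $Z$ segments.

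An \emph{excursion} from a segment $\sigma$ is a subpath of positive length that meets $\sigma$ exactly at its two ends. The path $\gamma$ has three properties.
\begin{itemize}
\item[(a)] It has no excursion from an edge $e$ through the interior of a column $M(J)$ with $J\subseteq e$, or of a column looped at~$e$.
\item[(b)] It has no excursion from a wall of a merged column through the interior of that column, and none from a seam through the interior of an adjacent plank.
\item[(c)] It does not bend in the interior of a polygon.
\end{itemize}
For~(a), Lemma~\ref{le:rounds}(iii) shows that the excursion costs at least $w(e)$ times its length on $\T$. Since $e$ is a straight segment in $\mathbb{R}^3$, one segment along $e$ would be strictly cheaper. For~(b), the vertical path between the two ends would be strictly cheaper. It uses one segment per layer, and the excursion contains a whole segment in each of these layers. Property~(c) holds because a bend could be shortcut. None of these replacements increases the number of segments, so each contradicts the choice of~$\gamma$.

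\medskip\noindent\emph{Cutting the path.}
A \emph{transit} is a maximal subpath of $\gamma$ inside an arc, possibly a single point, that $\gamma$ enters from the interior of a box on one side and leaves into the interior of a box on the other side. We cut $\gamma$ at every port it passes, at both ends of every segment through the interior of a polygon, and at one end of every transit. Which end we use is specified below where it matters.

Each resulting subpath is a segment in a polygon, or lies in one box, or lies in the closure of one arc. A run along a seam or wall can be regarded as lying in the adjacent cell that we need, at a loss of a factor $1+O(\eps)$.

Move each cut point $x$ that is not a port to the port given by~(\ref{eq:near}). A segment in a polygon is replaced by the segment between its new ends. Any other subpath is extended along the arc. This turns every subpath into a link. The extra cost at $x$ consists of a term $O(W\eta)$ and a term proportional to $\delta u(x)$. We now charge the latter terms to~$\gamma$.

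\medskip\noindent\emph{Cuts at polygons.}
Suppose $x$ is an end of a segment through a polygon in the face $f$. The extra cost for this segment is $O(w(f)\,\delta u(x))$. The same bound holds for the neighboring subpath, unless that is also a segment through a polygon, in which case it pays for itself. If the polygon is a tip, then $u(x)\le\eta$ and the term is $O(W\eta)$. If it is a hub, then by~(c) and~(H) the segment costs $\Omega(\eps\,w(f)\,u(x))$. So these cuts contribute $O(\delta/\eps)$ times the cost of~$\gamma$.

\medskip\noindent\emph{Cuts at transits.}
A \emph{visit} to a column is a maximal subpath of $\gamma$ in its interior. Both ends of a visit lie on the boundary of the column. For each transit we find a visit whose cost, multiplied by $O(\delta)$, covers the extra cost. By Lemma~\ref{le:cells} there are four cases.
\begin{itemize}
\item \emph{The arc lies on a seam in a face $f$.} Cut at the first point $x$ of the transit, and take the visit to the plank from which $\gamma$ arrives. By~(b) this visit starts on another side of the plank. A plank is at least as wide as it is high, so the visit costs $\Omega(w(f)\,u(x))$.

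\item \emph{The arc lies on a wall of $M=M(J)$, with $J\subseteq e$.} Take the visit to $M$ that contains the transit. If the visit ends on a rim, it costs at least $u(x)$. If it ends on a flank, then by Lemma~\ref{le:rounds}(iii) it costs at least $w(e)\mu(M)=T(M)\ge u(x)$. By~(b), a visit contains at most one transit through each of the two walls.

\item \emph{The arc lies on the middle line $J\subseteq e$ of $M=M(J)$.} Take the visit to $M$ that contains the transit. By~(a), it meets $J$ only in this transit. If the visit has an end on a flank, it costs at least $w(e)\,u(x)$. Otherwise it joins the two rims and costs at least $T(M)=w(e)\mu(M)$. This is again at least $w(e)\,u(x)$, because $x$ is outside the core.

\item \emph{The arc lies on a terminal contact $J\subseteq e$.} There is a box on each side, so on at least one side there was a column $C$ looped at $e$. Cut at the end $x$ of the transit that is adjacent to the visit to $C$. By~(a) the other end of this visit is not on $e$, so it is on a flank. Since $J$ is contained in a rim of $C$, the visit costs at least $w(e)\,u(x)$.
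\end{itemize}
Each visit is charged $O(1)$ times. By Lemma~\ref{le:rounds}(ii), all visits to planks, merged columns and looped columns together cost at most $R+1$ times as much as $\gamma$. So the transits contribute $O(\delta R)$ times the cost of~$\gamma$.

Since $\delta/\eps+\delta R=O(\eps)$, we have a walk in which each link costs a non-negative main term plus $O(W\eta)$, and the main terms sum to at most $1+O(\eps)$ times the cost of $\gamma$. Finally, delete closed subwalks until no port is repeated. Only $\Ot(m)$ links remain.
\end{proof}

It remains to represent the links by a planar graph. A box can have very many layers, so we first simplify it.

\begin{lemma}\label{le:box}
In $\Lambda^{O(1)}$ time a box can be replaced by a layered rectangle with $\Lambda^{O(1)}$ layers in which all ports lie on lines. The cyclic order of the ports and their distances within the box are preserved.
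\end{lemma}
\begin{proof}
Let the box belong to the basic column $C$. For every port on a flank of the box, including the four corners, descend the tree of $C$ to a layer containing that port. The stored thicknesses guide the search. Keep the rims and all middle lines met during these searches. If a port is interior to the flank of a layer, add a line through it with the weight of the layer. This gives $\Lambda^{O(1)}$ lines.

Between two consecutive kept lines there is either part of one layer, or the full height of a merged descendant $C'$ hanging off the search paths. In the second case neither rim of $C'$ is a rim of $C$, because we searched for the corners. So both rims are middle lines of ancestors of $C'$, and they were glued after the middle line of $C'$. By Lemma~\ref{le:rounds}(iii), the layers of $C'$ form a group. We compress it to $O(\Lambda)$ layers using its stored heights, and apply Lemma~\ref{le:compress}.
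\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{le:convex} to each polygon and its ports, and multiply the lengths by the weight of the face. Apply Lemma~\ref{le:box} and Theorem~\ref{th:layered} to each box and its ports. Each resulting graph is plane, with the ports on its outer face in the right cyclic order. So it can be drawn in its cell, touching the boundary only at the ports. Let $G$ be the union of these graphs and of the arcs on the edges of $\T$. It is drawn on $\T$ without crossings, so it is planar. Its size and construction time are $\Ot(m)$.

The graph of a cell does not underestimate the distance between two of its ports. Hence $\dist_G\ge\dist'\ge\dist$ on the ports. Conversely, a link of cost $D$ can be replaced by a path in $G$ of cost $(1+O(\eps))D+\Lambda^{O(1)}W\eta$. Lemma~\ref{le:snap} and~(\ref{eq:model}) now give
\[
\dist_G(p,q)\;\le\;(1+O(\eps))\,\dist(p,q)+\Ot(m)\,W\eta .
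\]
The constant $c$ enters the factor $\Ot(m)$ only polynomially, whereas $\eta=(2mWL/\eps)^{-c}$. So the last term is at most $\alpha=1$ when $c$ is large enough.
\end{proof}

\paragraph{The spanner construction.}
Let each point of $S$ be given with a face that contains it. We use three known results.
\begin{itemize}
\item[(A)] \emph{Chang, Krauthgamer and Tan~\cite{ckt}.} Given a planar graph with $N$ vertices and $n$ terminals, one can compute in $N(\eps^{-1}\log N)^{O(1)}$ time a planar graph of size $n(\eps^{-1}\log n)^{O(1)}$ that preserves the terminal distances within a factor $1+\eps$.

\item[(B)] \emph{Thorup~\cite{thorup04}.} Given a planar graph $H$ with $N$ vertices, one can compute in $N(\eps^{-1}\log N)^{O(1)}$ time a family of paths and, for each vertex $p$, a set of $O(\eps^{-1}\log N)$ \emph{connections} $(Q,z,\rho)$. Here $Q$ is one of the paths, $z\in Q$ and $\rho\ge\dist_H(p,z)$. Any two vertices $p,q$ have connections $(Q,z,\rho)$ and $(Q,z',\rho')$ with $\rho+\dist_Q(z,z')+\rho'\le(1+\eps)\dist_H(p,q)$. Such a distance estimate can be found in $O(1/\eps)$ time.

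\item[(C)] \emph{Abam, de~Berg and Rezaei Seraji~\cite{abs}.} For fixed $\eps$, any $k$ points $z$ on a line with additive weights $\rho\ge0$ have a $(2+\eps)$-spanner with $O(k)$ edges for the distance $\rho+|zz'|+\rho'$. On a line their construction takes $O(k\log k)$ time, since it needs only sorting, a search tree and the spanner of Gottlieb and Roditty~\cite{gr}.
\end{itemize}

\begin{theorem}\label{th:spanner}
Let $S$ be a set of $n$ points on a weighted surface with $m$ triangles. The following can be computed in near-linear time:
\begin{itemize}
\item[(i)] a planar graph of size $n(\eps^{-1}\log n)^{O(1)}$ that approximates all geodesic distances in $S$ within a factor $1+\eps$;
\item[(ii)] an oracle that reports these distances within a factor $1+\eps$ in $O(1/\eps)$ time;
\item[(iii)] for fixed $\eps$, the edges of a geodesic $(2+\eps)$-spanner for $S$ with $O(n\log n)$ edges;
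\item[(iv)] for fixed $\eps$, a cyclic order of $S$ whose geodesic tour is within a factor $1+\eps$ of the shortest.
\end{itemize}
\end{theorem}
\begin{proof}
Retriangulate the faces so that the points of $S$ become vertices. Apply Theorem~\ref{th:main} with $\alpha$ equal to the minimum of $L$ and $\eps\min_{p\ne q\in S}|pq|$. All weights are at least~1, so the additive error is at most $\eps\,\dist(p,q)$ for distinct $p,q\in S$. Now apply~(A) and scale the result. We get a planar graph $H$ with $\dist\le\dist_H\le(1+O(\eps))\dist$ on $S$. After rescaling $\eps$ this proves~(i), and~(B) gives~(ii).

For~(iii) we proceed as in~\cite{abs}. For each path $Q$ from~(B), regard the connections of the points of $S$ to $Q$ as weighted points on a line, and apply~(C). For each resulting edge, join the points of $S$ that own its two connections, if they differ. There are $O(n\log n)$ connections in total, and hence $O(n\log n)$ edges. The weighted distance between two connections is at least the geodesic distance between their owners. So any $p,q\in S$ are joined by a path of length at most $(2+\eps)(1+\eps)\dist_H(p,q)=(2+O(\eps))\dist(p,q)$.

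For~(iv), apply to $H$ the algorithm of Klein~\cite{klein}. For fixed $\eps$, it finds a $(1+\eps)$-approximate shortest tour through given terminals of an $N$-vertex planar graph in $O(N\log N)$ time.
\end{proof}

The additive form of Theorem~\ref{th:main} also handles a problem about all points of the surface.

\begin{theorem}\label{th:diameter}
The geodesic diameter $D=\max_{p,q\in\T}\dist(p,q)$ of a surface with $m$ triangles and unit weights can be approximated within a factor $1+\eps$ in $m(\eps^{-1}\log m)^{O(1)}$ time.
\end{theorem}
\begin{proof}
Subdivide each triangle into $\lceil1/\eps\rceil^2$ congruent copies at a smaller scale, and let $V$ be the new vertex set. Since $L\le D$, every point is within distance $\eps D$ of $V$. Apply Theorem~\ref{th:main} with $\alpha=\eps L$. Then $D':=\max_{p,q\in V}\dist_G(p,q)$ is $(1\pm O(\eps))D$.

Fix $s\in V$ and compute $\rho:=\max_{p\in V}\dist_G(s,p)$, so that $\rho\le D'\le2\rho$. Delete the vertices of $G$ that are farther than $2\rho$ from $s$. This preserves the distances within $V$ and leaves a graph of diameter at most $4\rho$. Attach a pendant edge of length $4\rho$ to every vertex of $V$. The resulting planar graph has diameter $8\rho+D'$. Chan and Skrepetos~\cite{cs} approximate the diameter of an $N$-vertex planar graph within a factor $1+\eps$ in $N(\eps^{-1}\log N)^{O(1)}$ time. This determines $D'$ up to an error of $O(\eps)D'$.
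\end{proof}

\section{Concluding remarks}
We have seen that, up to a factor $1+\eps$ and near-linear preprocessing, the geodesic distances between given points on a weighted terrain are distances in a small planar graph. Three limitations remain. First, the running time contains powers of $\log\Phi$ and $\log W$, although the size of the final graph does not, and we have made no attempt to optimize the exponents. Second, our spanner has $O(n\log n)$ edges. The construction of Bhore et al.~\cite{bkk} can be applied to our planar graph to get $O(n)$ edges, but we do not claim a near-linear time bound for that step. Third, the oracle serves only points that are known in advance. It would be interesting to use the hierarchy of columns to answer queries between arbitrary points of the surface.

\end{document}
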